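\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\square$\vskip 4mm}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\can}{{\rm can}}
\newcommand{\co}{{{\rm co}C}}
\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}

\begin{document}
\title{A cancellation proof of the structure theorem\\
for cleft entwining structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caenepeel, Vercruysse and Wang \cite{CVW} characterized cleft entwining
structures over a commutative ring by the normal basis property together with
any one of three conditions: the Strong Structure Theorem, the Galois property,
or bijectivity of the dual canonical map. We give a short, self-contained proof
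of their theorem. It rests on one identity, from which the cleaving map can be
cancelled.
\end{abstract}

\section{Introduction}
Let $A$ be a comodule algebra over a bialgebra. Doi and Takeuchi \cite{DT}
proved that $A$ is cleft if and only if it is a Galois extension of its
coinvariants and has a normal basis; see \cite[Theorem 2.8]{Ma} for a concise
account in the Hopf algebra case. Brzezi\'nski
\cite[Propositions 2.3 and 4.5]{Br} extended this to coalgebra Galois extensions
over a field. For an entwining structure $(A,C,\psi)$ with a grouplike element,
over any commutative ring, Caenepeel, Vercruysse and Wang
\cite[Theorem 5.5]{CVW} proved more: the Galois condition may be strengthened to
the Strong Structure Theorem, or weakened to bijectivity of the dual ${}^*\can$
of the canonical map. There are later generalizations by Abuhlail \cite{Ab} and
by B\"ohm and Vercruysse \cite{BV}, both in the framework of Morita contexts,
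and a recent Hopf algebroid version of the Doi--Takeuchi theorem by Han and
Schauenburg \cite{HS}.

The standard proofs work with the convolution inverse of a cleaving map
$\gamma$. One finds how $\gamma^{-1}$ interacts with $\psi$, and deduces that
the elements $m_{[0]}\gamma^{-1}(m_{[1]})$ are coinvariant. From these one
builds an inverse of the normal basis map, and an inverse of the canonical map
or of the counit of the coinvariants adjunction. Each is checked on both sides.
The unit of the adjunction needs a further argument, which in \cite{CVW} goes
through two Morita contexts.

In this note we prove the full theorem of \cite{CVW} without these steps. The
starting point is that, for a linear map $f$ from a comodule to an entwined
module $M$,
\begin{center}
{\sl $f*\gamma$ is colinear if and only if $f$ has coinvariant values.}
\end{center}
This follows by cancelling $\gamma$ in formula (\ref{key}) below, and it says
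that $M$ is the cofree comodule on its coinvariants. The normal basis, the
counit and the unit are all read off from this one fact. In the other direction,
a normal basis turns ${}^*\can$ into left multiplication by $\gamma$ in the
convolution algebra, so $\gamma$ is invertible as soon as ${}^*\can$ is
bijective. Thus there are no inverse formulas to verify, and we use no Morita
theory, no descent theory, no flatness and no normalization of $\gamma$.

Several ingredients are known. The isomorphism of Proposition \ref{cofree}
occurs in \cite{CVW}, where it is checked by means of an explicit inverse,
separately from the counit and the unit. For $M=A$, writing colinear maps as
$f*\gamma$ is familiar from the trivial quantum principal bundles of
Brzezi\'nski and Majid \cite{BM1}. The formal implications
$2)\Rightarrow3)\Rightarrow4)$ of Theorem \ref{main} are proved as in
\cite{CVW}; dualizing the canonical map goes back to \cite{DT2}. Our proof of
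$4)\Rightarrow1)$ is a dual form of a known argument for $3)\Rightarrow1)$
(cf.\ Schauenburg \cite{Sch}), in which the convolution algebra is identified
with a ring of endomorphisms of $A\ot C$, and $\gamma$ with $\can$. The dual
form needs neither that identification nor the Galois property. What we add is
the cancellation argument, and the reduction of the whole Strong Structure
Theorem to it.

Section \ref{prelim} contains the definitions, and Section \ref{cleft} the
proof.

\section{Preliminaries}\label{prelim}
We work over a commutative ring $k$; unadorned $\ot$ and $\Hom$ are over $k$.
Throughout, $A$ is a $k$-algebra and $C$ is a $k$-coalgebra. Comodules are right
$C$-comodules, and we write $\Delta(c)=c_{(1)}\ot c_{(2)}$ and
$\rho(v)=v_{[0]}\ot v_{[1]}$.

\subsubsection*{Comodules and convolution}
For a $k$-module $W$, the cofree comodule $W\ot C$ has coaction $I_W\ot\Delta$.
For every comodule $V$, the map
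\begin{equation}\label{adj}
\Hom(V,W)\to\Hom^C(V,W\ot C),\qquad f\mapsto(f\ot I_C)\circ\rho
\end{equation}
is bijective; its inverse is composition with $I_W\ot\varepsilon_C$. Let
$E=\Hom(C,A)$ be the convolution algebra. If $P$ is a right $A$-module, then
$\Hom(V,P)$ is a right $E$-module under
\[(f*g)(v)=f(v_{[0]})g(v_{[1]}).\]
In particular, an invertible element of $E$ acts bijectively on $\Hom(V,P)$.

\subsubsection*{Entwined modules}
An entwining structure $(A,C,\psi)$ \cite{BM2} is given by a linear map
$\psi:C\ot A\to A\ot C$, written
$\psi(c\ot a)=a_\psi\ot c^\psi=a_\Psi\ot c^\Psi$, such that
\begin{align}
(ab)_\psi\ot c^\psi&=a_\psi b_\Psi\ot c^{\psi\Psi},
&1_\psi\ot c^\psi&=1\ot c,\label{e1}\\
a_\psi\ot\Delta(c^\psi)&=a_{\psi\Psi}\ot c_{(1)}^\Psi\ot c_{(2)}^\psi,
&\varepsilon_C(c^\psi)a_\psi&=\varepsilon_C(c)a.\label{e2}
\end{align}
By (\ref{e1}), if $M$ is a right $A$-module, then so is $M\ot C$, with
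$(m\ot c)a=ma_\psi\ot c^\psi$. An {\sl entwined module} is a right $A$-module
$M$ with a coaction $\rho:M\to M\ot C$ that is right $A$-linear.

Fix a grouplike element $x\in C$, so that $\Delta(x)=x\ot x$ and
$\varepsilon_C(x)=1$. By (\ref{e2}), $A\ot C$ is an entwined module with
coaction $I_A\ot\Delta$, and $A$ is one with coaction $\rho(a)=(1\ot x)a$. With
this coaction on $A$, we have
\begin{equation}\label{mx}
(m\ot x)a=ma_{[0]}\ot a_{[1]}\qquad(m\in M,\ a\in A).
\end{equation}

\subsubsection*{Structure Theorems and the Galois property}
For an entwined module $M$, put $M^\co=\{m\in M\mid\rho(m)=m\ot x\}$, and let
$B=A^\co$. (This ring is called $B$ in Section 2 of \cite{CVW} and $B'$ in
Section 5.) By (\ref{mx}), $\rho(ma)=ma_{[0]}\ot a_{[1]}$ for $m\in M^\co$.
Hence $B$ is a subalgebra of $A$, $M^\co$ is a right $B$-module, and the
coaction on $A$ is left $B$-linear. So each right $B$-module $N$ gives an
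entwined module $N\ot_BA$. The functor $\bullet\ot_BA$ is left adjoint to
$(\bullet)^\co$, with unit and counit
\begin{align*}
\eta_N&:N\to(N\ot_BA)^\co,&\eta_N(n)&=n\ot_B1,\\
\varepsilon_M&:M^\co\ot_BA\to M,&\varepsilon_M(m\ot_Ba)&=ma.
\end{align*}
The {\sl Strong Structure Theorem} is the statement that all $\eta_N$ and all
$\varepsilon_M$ are bijective. One calls $(A,C,\psi,x)$ {\sl Galois} if the left
$A$-linear map
\[\can:A\ot_BA\to A\ot C,\qquad\can(a\ot_Ba')=(a\ot x)a'\]
is bijective. Apply ${}_A\Hom(\bullet,A)$ to $\can$, and identify
${}_A\Hom(A\ot C,A)$ with $\Hom(C,A)$ and ${}_A\Hom(A\ot_BA,A)$ with
${}_B\End(A)$. The result is
\[{}^*\can:\Hom(C,A)\to{}_B\End(A),\qquad{}^*\can(f)(a)=a_{[0]}f(a_{[1]}).\]
In \cite{CVW} this is viewed as a ring map $\#(C,A)\to{}_B\End(A)^{\rm op}$,
where $\#(C,A)$ is $\Hom(C,A)$ with a twisted product. That product has no
bearing on bijectivity, and we will not use it.

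\section{Cleft entwining structures}\label{cleft}
A {\sl cleaving map} is a convolution invertible colinear map $\gamma:C\to A$,
and $(A,C,\psi,x)$ is {\sl cleft} if it has one. The definition in
\cite[Proposition 5.3]{CVW} is phrased in terms of $\lambda=\gamma^{-1}$. Our
first proposition serves only to confirm that the two definitions agree.

\begin{proposition}
Let $\gamma\in E$ have inverse $\lambda$. Then $\gamma$ is colinear if and only
if $\lambda(c_{(2)})_\psi\ot c_{(1)}^\psi=\lambda(c)\ot x$ for all $c\in C$.
\end{proposition}

\begin{proof}
Since $A\ot C$ is an $A$-bimodule, $\Hom(C,A\ot C)$ is an $E$-bimodule under
convolution. Put $u(c)=1\ot c$ and $e(c)=\varepsilon_C(c)1\ot x$. The two
conditions read $\gamma*u=e*\gamma$ and $u*\lambda=\lambda*e$, and each says
that $u=\lambda*e*\gamma$.
\end{proof}

\begin{proposition}\label{cofree}
Let $\gamma$ be a cleaving map and $M$ an entwined module. Then
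\[h_M:M^\co\ot C\to M,\qquad h_M(m\ot c)=m\gamma(c)\]
is an isomorphism of comodules.
\end{proposition}

\begin{proof}
As $\gamma$ is colinear, (\ref{mx}) gives
$(m\ot x)\gamma(c)=m\gamma(c_{(1)})\ot c_{(2)}$ for all $m\in M$. In particular,
$h_M$ is colinear. Let $V$ be a comodule and $f\in\Hom(V,M)$. The same formula
and the $A$-linearity of the coaction on $M$ give
\begin{equation}\label{key}
\rho\bigl((f*\gamma)(v)\bigr)-(f*\gamma)(v_{[0]})\ot v_{[1]}
=\bigl(\rho(f(v_{[0]}))-f(v_{[0]})\ot x\bigr)\gamma(v_{[1]}).
\end{equation}
The right hand side is the convolution of $v\mapsto\rho(f(v))-f(v)\ot x$ with
$\gamma$, and $\gamma$ acts bijectively on $\Hom(V,M\ot C)$. So $f*\gamma$ is
colinear if and only if $f(V)\subset M^\co$. The bijection $f\mapsto f*\gamma$
of $\Hom(V,M)$ therefore restricts to a bijection
\[\Hom(V,M^\co)\to\Hom^C(V,M).\]
Under (\ref{adj}) this is composition with $h_M$, because
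$f*\gamma=h_M\circ(f\ot I_C)\circ\rho$. Thus $\Hom^C(V,h_M)$ is bijective for
every $V$, and $h_M$ is an isomorphism by the Yoneda Lemma.
\end{proof}

The {\sl right normal basis property} means that $A\cong B\ot C$ as a left
$B$-module and right $C$-comodule.

\begin{theorem}[Caenepeel, Vercruysse and Wang]\label{main}
For an entwining structure $(A,C,\psi)$ over a commutative ring and a grouplike
element $x\in C$, the following are equivalent:\\
1) $(A,C,\psi,x)$ is cleft;\\
2) the Strong Structure Theorem and the right normal basis property hold;\\
3) $(A,C,\psi,x)$ is Galois and the right normal basis property holds;\\
4) ${}^*\can$ is bijective and the right normal basis property holds.
\end{theorem}

\begin{proof}
$\ul{1)\Rightarrow2)}$. The isomorphism $h_A:B\ot C\to A$ of Proposition
\ref{cofree} is left $B$-linear, so the normal basis property holds. Tensoring
$h_A$ with a right $B$-module $N$ gives a bijection
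\[t_N:N\ot C\to N\ot_BA,\qquad t_N(n\ot c)=n\ot_B\gamma(c).\]
By the definitions of the maps involved,
\[\varepsilon_M\circ t_{M^\co}=h_M\qquad\mbox{and}\qquad
h_{N\ot_BA}\circ(\eta_N\ot I_C)=t_N.\]
Hence $\varepsilon_M$ and $\eta_N\ot I_C$ are bijective. Since
$C=kx\oplus\ker\varepsilon_C$ and $kx\cong k$, the map $\eta_N$ is a direct
summand of $\eta_N\ot I_C$, so it is bijective too.

\medskip\noindent
$\ul{2)\Rightarrow3)}$. We have $(A\ot C)^\co=A\ot x$, as one sees by applying
$I_A\ot\varepsilon_C\ot I_C$ to the equation $(I_A\ot\Delta)(z)=z\ot x$. Under
the right $B$-linear isomorphism $A\ot x\cong A$, the counit
$\varepsilon_{A\ot C}$ is $\can$.

\medskip\noindent
$\ul{3)\Rightarrow4)}$. The dual of an isomorphism is an isomorphism.

\medskip\noindent
$\ul{4)\Rightarrow1)}$. Let $h:B\ot C\to A$ be a left $B$-linear and colinear
isomorphism. Then $\gamma(c)=h(1\ot c)$ defines a colinear map, and
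$\varphi\mapsto\varphi\circ\gamma$ is the bijection
\[{}_B\End(A)\cong{}_B\Hom(B\ot C,A)\cong E.\]
Colinearity of $\gamma$ gives ${}^*\can(f)\circ\gamma=\gamma*f$ for all
$f\in E$. So left multiplication by $\gamma$ is a bijection of the ring $E$. By
surjectivity there is a $\lambda$ with $\gamma*\lambda=1_E$. Then
$\gamma*(\lambda*\gamma)=\gamma*1_E$, and injectivity gives
$\lambda*\gamma=1_E$. Thus $\gamma$ is a cleaving map.
\end{proof}

\begin{remark}\rm
The classical formulas can be recovered afterwards. In the proof of Proposition
\ref{cofree}, take $V=M$ and $f=I_M*\gamma^{-1}$. Then $f*\gamma=I_M$ is
colinear, so $m_{[0]}\gamma^{-1}(m_{[1]})$ is coinvariant and
$h_M^{-1}(m)=m_{[0]}\gamma^{-1}(m_{[1]})\ot m_{[2]}$. Composing with $t_{M^\co}$
gives
$\varepsilon_M^{-1}(m)=m_{[0]}\gamma^{-1}(m_{[1]})\ot_B\gamma(m_{[2]})$.
\end{remark}

\end{document}
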